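\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,mathtools,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BQ{\mathbb{Q}}
\newcommand\BP{\mathbb{P}}
\newcommand\co{\mathcal{O}}
\newcommand\cf{\mathcal{F}}
\newcommand\sT{\mathsf{T}}
\newcommand\sA{\mathsf{A}}
\newcommand\sM{\mathsf{M}}
\newcommand\e{\epsilon}
\newcommand\vir{\mathrm{vir}}
\newcommand\fin{\mathrm{fin}}
\DeclareMathOperator\PE{PE}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}

\title{\bfseries Shifts of free energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nekrasov, Piazzalunga and Zabzine showed that the poles of the equivariant volume
of a non-compact toric manifold cancel when one compares K\"ahler classes
that differ by a compactly supported class.
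We extend this shift equation to Gromov--Witten theory in all genera,
with arbitrary higher times and across walls, and we prove a converse.
For Calabi--Yau threefolds we solve the shift equation of the K-theoretic index of stable pairs.
On every smooth semi-projective toric Calabi--Yau threefold, the fully equivariant index is the product of
a series that sees the torus only through the weight of the holomorphic three-form,
and an explicit factor read off from the sides of the toric polygon.
It follows that only finitely many Gopakumar--Vafa invariants depend on the equivariant parameters,
and we give this dependence in closed form.
\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

M-theory on a non-compact Calabi--Yau threefold $X$ gives a five-dimensional theory with rigid supersymmetry.
If $X$ is toric, its protected quantities, from the classical prepotential to the index of membranes,
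can be computed by localization.
The answers depend on the equivariant parameters $\e$ of $X$, and they have poles,
because neither $X$ nor the moduli spaces built from it need be compact.
To get five-dimensional data one has to separate these poles from a finite part.

For the classical term, Nekrasov, Piazzalunga and Zabzine (NPZ) found the tool that does this \cite{NPZ}.
The equivariant volume $\cf_\e(t)$ of a toric K\"ahler quotient of dimension $d$ obeys
\begin{equation}
\cf_\e(t)-e^{-m\cdot\e}\,\cf_\e(t+\psi\cdot m)=\wp_d(t,m)+O(\e),
\label{npz}
\end{equation}
where $m$ is a combination of compact divisors, $\psi\cdot m$ is its class in $H^2(X)$, and $\wp_d$ is a polynomial.
Both K\"ahler classes lie in one chamber.
NPZ also gave a version for characters and versions for compact cycles of higher codimension,
and Vergne's appendix to their paper treats Hamiltonian manifolds.
They asked for an extension to Gromov--Witten theory and to wall-crossing.
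Cassia, Piazzalunga and Zabzine \cite{CPZ} proved shift equations for disk partition functions,
which carry genus-zero information.
They noticed that for some spaces, such as local $\mathbb F_2$, the poles spread to the instanton corrections,
and that the finite part then depends on choices.

The object that contains all genera is the K-theoretic index $Z_X$ of Nekrasov and Okounkov \cite{NO}.
When the moduli spaces are compact, it depends on the torus only through the weight $\kappa$ of the three-form.
This rigidity fails as soon as a side of the toric polygon has an interior lattice point,
that is, when the five-brane web has parallel external legs.
In that situation most of what is known concerns limits of $Z_X$ along one-parameter subgroups, called slopes.
Arbesfeld \cite{Arb} proved that two slopes in the same chamber give the same limit.
Descombes \cite{Des} found, for toric quivers, the correction relating such limits to cohomological invariants.
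Zhao \cite{Zhao} computed a limit for local $\mathbb F_2$.
In the physics literature one divides the refined vertex by a factor attached to the parallel legs \cite{BMPTY,HKN}.
Fully equivariant formulas are known for special geometries:
Thimm \cite{Thimm} treated the orbifolds $[\BC^2/\mu_k]\times\BC$,
and Holmes and Schuler \cite{HS} recently treated the strip geometries, using the two-leg vertex of ref.~\cite{KOO}.

We prove two results. The first holds in any dimension.
Take two toric manifolds that agree outside a compact set, and an equivariant class on each, of arbitrary degrees.
\emph{The difference of their Gromov--Witten potentials is regular in $\e$, in all genera and for all K\"ahler classes,
if and only if the two classes agree outside that compact set.}
This contains \eqref{npz} and its version with higher times, removes the restriction to one chamber,
and shows that no other shift works.

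The second result is the main one. It finds the poles instead of only cancelling them.
A side $e$ of lattice length $k_e$ of the polygon determines a character $w_e$ of the torus
and a set $R_e$ of curve classes, the positive roots of $A_{k_e-1}$.
\emph{For every smooth semi-projective toric Calabi--Yau threefold,}
\begin{equation}
Z_X=Z_X^{\fin}(z,q,\kappa)\;
\PE\Bigg(\frac{-q}{(1-q\kappa^{1/2})(1-q\kappa^{-1/2})}
\sum_e\frac{\kappa^{1/2}-\kappa^{-1/2}w_e}{w_e-1}\sum_{\alpha\in R_e}z^\alpha\Bigg),
\label{intro-main}
\end{equation}
\emph{where the coefficients of $Z_X^\fin$ are Laurent polynomials in $\kappa^{1/2}$ alone.}
Here $z$ and $q$ count degree and Euler characteristic, and $\PE$ is the plethystic exponential.
No limit is taken in \eqref{intro-main}, compact divisors are allowed, and the finite part involves no choice.
It gives a shift equation for $Z_X$ with no $O(\e)$ remainder.
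It also shows that a single slope limit determines the fully equivariant index,
and that the equivariant Gopakumar--Vafa invariants are
\begin{equation}
n_{g,\beta}(\e)=n^{\mathrm{CY}}_{g,\beta}+
\begin{cases}
c_1/\e_e&\text{if $g=0$ and $\beta\in R_e$},\\
0&\text{otherwise.}
\end{cases}
\label{intro-gv}
\end{equation}
The linear forms $c_1$ and $\e_e$ are the logarithms of $\kappa$ and $w_e$,
and $n^{\mathrm{CY}}_{g,\beta}$ is the usual invariant, computed at $c_1=0$.
To our knowledge, \eqref{intro-main} and \eqref{intro-gv} are new in this generality.

The first result is a short excision argument.
It builds on the properness of evaluation maps, which also underlies narrow quantum cohomology \cite{Sho}.
For the second we attach a triangle to each side of the polygon.
This closes off every direction in which a curve can escape, and it keeps the Calabi--Yau condition, so rigidity applies.
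Compactifying and dividing by the contribution at infinity is a familiar device, see for example ref.~\cite{OP};
the point here is that it can be done within Calabi--Yau geometry.
The triangles contribute the index of $A_{k-1}\times\BC$.
That space is a strip geometry, so its index is covered by ref.~\cite{HS}.
We include an independent derivation in our normalization.

\paragraph{Plan of the paper}
Section~\ref{s:geo} fixes the toric notation,
and section~\ref{s:enum} defines the invariants and states the results that we quote.
Section~\ref{s:shift} proves the shift equation in all genera and its converse.
Section~\ref{s:solve} proves \eqref{intro-main} and draws the consequences.
Section~\ref{s:ex} contains examples.
The appendix computes the index of $A_{k-1}\times\BC$.

\section{Geometric setup}
\label{s:geo}

Let $X=\BC^N/\!/U(1)^r$ be a smooth K\"ahler quotient of dimension $d=N-r$, with charge matrix $Q^a_i$.
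Such an $X$ is a semi-projective toric variety.
Its fan $\Sigma$, with primitive ray generators $v_i$, has convex support of dimension $d$, and
\[
\pi:X\to X_0=\operatorname{Spec}H^0(X,\co)
\]
is projective. The dense torus $\sT$ has a single fixed point $0$ on $X_0$.
We call $X^\infty=X\setminus\pi^{-1}(0)$ the \emph{end} of $X$.
Its fan $\partial\Sigma$ consists of the cones in the boundary of the support of $\Sigma$.

The toric divisors $D_i$ have equivariant classes $x_i=\e_i+Q_i^a\phi_a$.
With $t^a=Q_i^a\lambda^i$, the volume in \eqref{npz} is
\begin{equation}
\cf_\e(t)=e^{-\lambda\cdot\e}\int_Xe^{\lambda\cdot x}.
\label{vol}
\end{equation}
All integrals over non-compact spaces are defined by localization.
An expression is \emph{regular} if each of its homogeneous components is a polynomial in $\e$.

We use equivariant Chow groups with real coefficients.
For a smooth toric variety, the equivariant Chow ring is the ring of piecewise polynomial functions on the fan \cite{Brion}.
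Restriction from $X$ to $X^\infty$ is restriction of functions to $\partial\Sigma$.
Its kernel is generated by the monomials $x_{i_1}\cdots x_{i_s}$ with $D_{i_1}\cap\dots\cap D_{i_s}$ compact.

Two such varieties $X$ and $X'$ \emph{have the same end} if their fans have the same support and $\partial\Sigma=\partial\Sigma'$.
In that case we label the rays of both fans together, and we set $D_i=\emptyset$ on a space where $v_i$ is not a ray.
A curve class $\beta$ is always recorded by its degrees $\beta\cdot D_i$, so that classes on $X$ and $X'$ can be compared.

Now let $X$ be a Calabi--Yau threefold.
Then $\Sigma$ is the cone over a regular unimodular triangulation of a convex lattice polygon $\Delta$,
and we identify the $v_i$ with the lattice points of $\Delta$.
All such triangulations of $\Delta$ give the same end.
For a side $e$ of lattice length $k_e$, let $\ell_e$ be the primitive integral affine function
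that vanishes on $e$ and is non-negative on $\Delta$. Put
\begin{equation}
c_1=\sum_i\e_i,\qquad \e_e=\sum_i\ell_e(v_i)\e_i,\qquad \kappa=e^{\hbar c_1},\qquad w_e=e^{\hbar\e_e}.
\end{equation}
The characters $\kappa$ and $w_e$ of $\sT$ are independent, and $\kappa$ is the weight of $K_X^{-1}$.
The function $\ell_e$ defines a monomial $u_e:X\to\BC$, whose target has tangent weight $w_e$. We have
\[
\{u_e\neq0\}\cong A_{k_e-1}\times\BC^\times,
\]
where $A_{k-1}$ is the minimal resolution of $\BC^2/\BZ_k$.

Let $R_e$ be the set of classes of the $k_e(k_e-1)/2$ reduced connected chains of exceptional curves in $A_{k_e-1}$.
We call them \emph{roots}.
An irreducible exceptional curve has degrees $(1,-2,1)$ on three consecutive lattice points of $e$, and degree zero on all others.
So the roots do not depend on the triangulation, and they have degree zero on compact divisors.
The irreducible ones, taken over all sides, are linearly independent, since their degrees
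on the interior points of the sides form a sum of negative Cartan matrices.
In particular, all roots are distinct.

\section{Enumerative setup}
\label{s:enum}

For an equivariant class $\omega$ on $X$, and a polynomial $\gamma$ in cotangent line and Hodge classes, put
\begin{equation}
\langle\omega^{n};\gamma\rangle^X_{g,\beta}
=\int_{[\overline M_{g,n}(X,\beta)]^\vir}\gamma\,\prod_{j=1}^n\mathrm{ev}_j^*\omega ,
\end{equation}
defined by virtual localization \cite{GP}.
These are the coefficients of the all-genus potential.
The components of $\omega$ of cohomological degree greater than two play the role of the higher times of NPZ.

For the rest of this section $X$ is a smooth quasi-projective toric Calabi--Yau threefold.
Let $P_n(X,\beta)$ be the moduli space of stable pairs $\co_X\to F$ with compact support of class $\beta$ and $\chi(F)=n$ \cite{PT1}.
It has a symmetric obstruction theory, with
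\[
T^\vir=\chi(F)+\chi(F,\co_X)-\chi(F,F).
\]
Its virtual canonical bundle has a square root, which is equivariant for the double cover $\tilde\sT$ where $\kappa^{1/2}$ is defined \cite{NO}.
With $z^\beta=e^{-t\cdot\beta}$, the index is
\begin{equation}
Z_X=\sum_{\beta,n}z^\beta(-q)^n\,\chi\big(P_n(X,\beta),\co^\vir\otimes K_\vir^{1/2}\big).
\end{equation}
It is defined by localization.
Two square roots differ on a fixed component by a torsion line bundle, so $Z_X$ does not depend on the choice.

We write $[a]=a^{1/2}-a^{-1/2}$ and
\begin{equation}
\rho(a)=\frac{[\kappa/a]}{[a]}=\frac{\kappa^{1/2}-\kappa^{-1/2}a}{a-1},\qquad
\sM=\frac{-q}{(1-q\kappa^{1/2})(1-q\kappa^{-1/2})},\qquad
\Theta_e=\sum_{\alpha\in R_e}z^\alpha .
\end{equation}
An isolated reduced fixed point contributes the product of $\rho(a)$ over the weights $a$ of its tangent space. Note that
\begin{equation}
\rho(0)=-\kappa^{1/2},\qquad\rho(\infty)=-\kappa^{-1/2},\qquad
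\rho(a)+\rho(a^{-1})=-\kappa^{1/2}-\kappa^{-1/2}.
\label{rho}
\end{equation}
The plethystic exponential is $\PE(f)=\exp\sum_{j\ge1}\Psi_jf/j$,
where $\Psi_j$ raises $z$, $q$ and all characters of $\tilde\sT$ to the power $j$.

We quote two theorems. The first is \emph{rigidity} \cite[Theorem~1]{NO}:
if $P_n(X,\beta)$ is proper, its contribution to $Z_X$ lies in $\BZ[\kappa^{\pm1/2}]$
and is invariant under $\kappa^{1/2}\to\kappa^{-1/2}$.
The second is the toric \emph{Gromov--Witten/pairs correspondence} \cite{MOOP,PP}, which holds for the full torus $\sT$:
\begin{equation}
\sum_{\beta,n}z^\beta(-q)^n\int_{[P_n(X,\beta)]^\vir}1
=\exp\sum_{g\ge0,\ \beta\neq0}g_s^{2g-2}z^\beta\int_{[\overline M_{g,0}(X,\beta)]^\vir}1 .
\label{gwpt}
\end{equation}
Here each coefficient of $z^\beta$ on the left is a rational function of $q$, and $q=e^{\mathrm ig_s}$.
By virtual Riemann--Roch in virtual dimension zero, the left side is the limit of $Z_X$ as $\hbar\to0$.

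\section{Shift equations in all genera}
\label{s:shift}

\subsection{Shift equation}

Let $X$ and $X'$ be smooth semi-projective toric varieties of dimension $d$ with the same end.
Let $\tau$ and $\tau'$ be equivariant classes on them, with no component of degree zero,
and put $\omega=\lambda\cdot x+\tau$ and $\omega'=\lambda\cdot x+\tau'$.
\emph{The following three conditions are equivalent.}
\begin{enumerate}
\item[(a)] \emph{The restrictions of $\tau$ and $\tau'$ to $X^\infty$ are equal.}
\item[(b)] \emph{For all $\lambda$, the difference $\int_Xe^\omega-\int_{X'}e^{\omega'}$ is regular.}
\item[(c)] \emph{For all $\lambda$, $g$, $n$, $\beta$ and $\gamma$,}
\begin{equation}
\langle\omega^n;\gamma\rangle^X_{g,\beta}-\langle\omega'^{\,n};\gamma\rangle^{X'}_{g,\beta}
\quad\text{\emph{is regular.}}
\label{allgenus}
\end{equation}
\end{enumerate}

To prove that (a) implies (c), note that a connected complete curve in $X$ lies in a fiber of $\pi$.
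This gives a morphism $\overline M_{g,n}(X,\beta)\to X_0$, which is proper because $\pi$ is projective.
Cap the integrand with the virtual class and push it forward to a class $\xi\in A_*^\sT(X_0)$.
Define $\xi'$ in the same way from $X'$.

Over $X_0\setminus0$, both moduli spaces are the space of stable maps to $X^\infty$ with the given degrees.
There the obstruction theories agree, and by (a) so do the integrands.
Hence $\xi-\xi'$ maps to zero in the exact sequence
\[
A_*^\sT(0)\xrightarrow{\ \iota_*\ }A_*^\sT(X_0)\longrightarrow A_*^\sT(X_0\setminus0)\longrightarrow0 .
\]
So $\xi-\xi'=\iota_*p$ for a polynomial $p(\e)$.
After localization $\iota_*$ is an isomorphism.
Since the fixed loci map to $0$, the two correlators are $\iota_*^{-1}\xi$ and $\iota_*^{-1}\xi'$, and their difference is $p$.
The same argument, with $X$ in place of the moduli space, shows that (a) implies (b).

\subsection{The converse}

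Let $\sigma$ be a cone of $\partial\Sigma$ of dimension $d-1$, and put $x_\sigma=\prod_{v_i\in\sigma}x_i$.
Exactly one maximal cone of $\Sigma$ contains $\sigma$,
so the corresponding divisors meet in an affine line with one fixed point $p$.
Its tangent weight $\e_\sigma$ is the primitive linear form that vanishes on $\sigma$ and is non-negative on the support.
It is therefore the same for $X'$. For classes $f$ on $X$ and $f'$ on $X'$ we get
\begin{equation}
\int_Xx_\sigma f-\int_{X'}x_\sigma f'=\frac{f|_p-f'|_{p'}}{\e_\sigma}.
\label{test}
\end{equation}
This is regular exactly when the piecewise polynomials $f$ and $f'$ agree on $\sigma$.

Assume (b). Differentiate once in each $\lambda^i$ with $v_i\in\sigma$, and set $\lambda=0$.
By \eqref{test}, $e^\tau=e^{\tau'}$ on $\sigma$.
Assume (c) instead. Take $g=0$, $\beta=0$, $n=d+2$, and let $\gamma$ be a cotangent class to the power $n-3$,
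so that the correlator is $\int_X\omega^{d+2}$.
The same derivatives give $\tau^3=\tau'^3$ on $\sigma$.
In both cases $\tau=\tau'$ on $\sigma$.
These cones cover $\partial\Sigma$, so (a) holds.

By \eqref{vol}, the regularity in \eqref{npz} is the case $X'=X$, $\tau=0$, $\tau'=-m\cdot x$ of (b).
The equation of NPZ with higher times is the case $\tau'-\tau=m^{IJ}x_Ix_J$ with $D_I\cap D_J$ compact.
The proof also shows that $\int_Xf\,e^{\lambda\cdot x}$ is regular for all $\lambda$ if and only if $f$ vanishes on $\partial\Sigma$.
This classifies the shift equations of any order for the volume.
The second-order equations of NPZ correspond to $f=(1-e^{-mx_I})(1-e^{-\tilde mx_J})$.

\section{Solving the shift equation for Calabi--Yau threefolds}
\label{s:solve}

Let $X$ be a smooth semi-projective toric Calabi--Yau threefold with polygon $\Delta$.
The main statement is \eqref{intro-main}, which now reads
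\begin{equation}
Z_X=Z_X^\fin\;\PE\Big(\sM\sum_e\rho(w_e)\,\Theta_e\Big).
\label{main}
\end{equation}
\emph{Every coefficient of $z^\beta q^n$ in $Z_X^\fin$ lies in $\BZ[\kappa^{\pm1/2}]$
and is invariant under $\kappa^{1/2}\to\kappa^{-1/2}$.}

The proof uses one special case, derived in the appendix.
If $w$ is the tangent weight of $\BC$, and $\Theta$ is the sum of $z^\alpha$ over the roots of $A_{k-1}$, then
\begin{equation}
Z_{A_{k-1}\times\BC}=\PE\big(\sM\,\rho(w)\,\Theta\big).
\label{Ak}
\end{equation}
So $Z^\fin_X$ is the index of $X$ divided by the indices of the spaces $A_{k_e-1}\times\BC$ that $X$ approaches at infinity.

\subsection{Capping the sides}

Fix a Euclidean metric on the plane of $\Delta$.
Let $n_e$ be the outward unit normal to $e$, and let $h_e$ be the signed distance from the line through $e$, negative inside $\Delta$.
The lattice points on the line $\ell_e=-1$ are spaced by the primitive vector along $e$.
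Hence one of them, $v_e$, projects orthogonally into $e$:
\[
v_e=p_e+\eta_en_e,\qquad p_e\in e,\quad\eta_e>0 .
\]
Let $\Delta_e$ be the triangle spanned by $e$ and $v_e$.

Give height $0$ to the vertices of $\Delta$ and height $\eta_e$ to $v_e$.
At these points the affine function $0$ is at most the height, with equality exactly at the vertices of $\Delta$.
The function $h_e$ is also at most the height, with equality exactly at the vertices of $\Delta_e$, because for $e'\neq e$
\[
h_e(v_{e'})=h_e(p_{e'})+\eta_{e'}\,n_e\cdot n_{e'}<\eta_{e'}.
\]
Thus $\Delta$ and all the $\Delta_e$ are cells of the regular subdivision defined by these heights.
This remains true after a small change of the heights $\eta_e$, so we take them rational.
The cones over these cells form a fan.
Its toric variety $\hat X_0$ is quasi-projective, with ample $\BQ$-divisor
\[
H=\sum_e\eta_eD_e,
\]
where $D_e$ is the divisor of $v_e$. Each $D_e$ is $\BQ$-Cartier, since the $\Delta_e$ are simplices.
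The fixed points of $\hat X_0$ are the point $0$ of $\Delta$ and a point $0_e$ for each $\Delta_e$.
The side $e$ corresponds to a line $\BP^1_e$ joining $0$ to $0_e$.

Now subdivide $\Delta$ by the triangulation of $X$, and subdivide $\Delta_e$ by joining $v_e$ to all lattice points of $e$.
All triangles are unimodular, so we get a smooth toric Calabi--Yau threefold with a proper birational map
\[
\hat\pi:\hat X\to\hat X_0 .
\]
Take a strictly convex piecewise linear function for the triangulation of $\Delta$, and extend it by the value zero at each $v_e$.
It is strictly convex on each $\Delta_e$, because it is so on $e$.
Therefore $\hat\pi$ is projective and $\hat X$ is quasi-projective.

The space $\hat X$ is the union of $X$ and the open sets $X_e$ defined by the $\Delta_e$.
Since $\ell_e(v_e)=-1$, the vector $v_e$ and the sublattice spanned by $e$ split the lattice of the fan, and
\begin{equation}
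X_e\cong A_{k_e-1}\times\BC,\qquad\text{with tangent weight $w_e^{-1}$ on $\BC$.}
\label{cap}
\end{equation}
The weight of $K^{-1}$ is $\kappa$ on all of $\hat X$.
The exceptional curves of $X_e$ can be moved into $X\cap X_e=\{u_e\neq0\}$, so the roots of $X_e$ have the classes $R_e$.

The only cells that were subdivided are $\Delta$, the $\Delta_e$ and the sides $e$.
Hence $\hat\pi$ is an isomorphism outside the compact set $B=\bigcup_e\BP^1_e$.

\subsection{Factorization of the index}

Call a class $\beta$ on $\hat X$ \emph{vertical} if $\beta\cdot D_e=0$ for all $e$.
A complete curve in $X$ or in $X_e$ is contracted by $\hat\pi$, since these open sets lie over affine charts of $\hat X_0$.
Its class is therefore vertical.
Conversely, a complete curve of vertical class has degree zero on $\hat\pi^*H$.
As $H$ is ample, every component is contracted, so the curve lies in the compact set $\hat\pi^{-1}(B)$.

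It follows that $P_n(\hat X,\beta)$ is proper for vertical $\beta$.
Indeed, let $Y$ be a smooth projective toric compactification of $\hat X$.
Then $P_n(\hat X,\beta)$ is open in the projective scheme $P_n(Y,\beta)$.
It is also closed, being the set of pairs supported in $\hat\pi^{-1}(B)$.
Let $\hat Z$ be the part of $Z_{\hat X}$ with vertical classes.
By rigidity, its coefficients are symmetric Laurent polynomials in $\kappa^{1/2}$ with integer coefficients.

We now compute $\hat Z$ by localization.
Each connected component of the support of a fixed pair of vertical class is contracted to a fixed point of $\hat X_0$.
The fibers $\hat\pi^{-1}(0)\subset X$ and $\hat\pi^{-1}(0_e)\subset X_e$ are pairwise disjoint.
So a fixed pair on $\hat X$ of vertical class is the disjoint union of a fixed pair on $X$ and one on each $X_e$,
and every such union occurs.
The obstruction theory of a disjoint union is the direct sum of the obstruction theories. Therefore
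\begin{equation}
\hat Z=Z_X\prod_eZ_{X_e}=Z_X\;\PE\Big(\sM\sum_e\rho(w_e^{-1})\,\Theta_e\Big),
\end{equation}
where we used \eqref{Ak} and \eqref{cap}.
By the last identity in \eqref{rho}, this is \eqref{main} with
\begin{equation}
Z_X^\fin=\hat Z\;\PE\Big(\sM\,(\kappa^{1/2}+\kappa^{-1/2})\sum_e\Theta_e\Big).
\end{equation}
Both factors have symmetric coefficients in $\BZ[\kappa^{\pm1/2}]$. This proves \eqref{main}.

\subsection{Shift equation for the index}

Let $X$ and $X'$ come from any two regular unimodular triangulations of $\Delta$, and let $\delta\in H^2(X,\BR)$.
Consider, coefficient by coefficient in $z$ and $q$, the difference of free energies
\begin{equation}
\log Z_X(t)-\log Z_{X'}(t+\delta).
\label{kshift}
\end{equation}
\emph{If $\delta\cdot\alpha=0$ for all roots $\alpha$, then every coefficient of \eqref{kshift} is a Laurent polynomial in $\kappa^{1/2}$ alone.
For any other $\delta$, some coefficient is singular at $\e=0$.}

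Indeed, the explicit factor in \eqref{main} is the same for $X$ and $X'$. Its contribution to \eqref{kshift} is
\[
\sum_e\sum_{\alpha\in R_e}\sum_{j\ge1}\frac{1-e^{-j\delta\cdot\alpha}}{j}\,\Psi_j\big(\sM\,\rho(w_e)\,z^\alpha\big).
\]
It vanishes if $\delta$ is orthogonal to the roots.
Its coefficient of $qz^\alpha$ is $-(1-e^{-\delta\cdot\alpha})\rho(w_e)$, which has a pole along $w_e=1$ when $\delta\cdot\alpha\ne0$.

The shifts $\delta=\psi\cdot m$ of NPZ are allowed, but they need not be the only ones.
Suppose that $\Delta$ has $b$ interior lattice points and $\nu$ vertices.
Then $H^2(X)$ has dimension $b+\sum_ek_e-3$, and the roots span a space of dimension $\sum_e(k_e-1)$.
So the allowed shifts form a space of dimension $b+\nu-3$, while $H^2_{\mathrm{comp}}(X)$ has dimension $b$.

\subsection{Gopakumar--Vafa invariants}

As $\hbar\to0$, we have $\Psi_j\rho(w_e)\to c_1/\e_e-1$ and $\Psi_j\sM\to(2\sin(jg_s/2))^{-2}$.
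By \eqref{main} and \eqref{gwpt}, the contribution of non-constant maps to the Gromov--Witten free energy is
\begin{equation}
\log Z_X^\fin\big|_{\kappa=1}
+\sum_e\Big(\frac{c_1}{\e_e}-1\Big)\sum_{\alpha\in R_e}\sum_{j\ge1}\frac{z^{j\alpha}}{j\,(2\sin\frac{jg_s}2)^2}.
\label{gw}
\end{equation}
The equivariant Gopakumar--Vafa invariants are defined by writing this series as
\[
\sum_{g,\beta,j}n_{g,\beta}(\e)\,\frac{z^{j\beta}}{j}\Big(2\sin\frac{jg_s}2\Big)^{2g-2}.
\]
The first term of \eqref{gw} does not depend on $\e$, and the second is already in this form, with $g=0$.
This proves \eqref{intro-gv}.
Exactly $\sum_ek_e(k_e-1)/2$ invariants depend on the equivariant parameters.

\subsection{Refined limits}

Take a generic one-parameter subgroup of $\ker\kappa$.
By \eqref{rho} and \eqref{main}, the limit of $Z_X$ along it is
\begin{equation}
Z_X^\fin\;\PE\Big(-\sM\sum_e\kappa^{\pm1/2}\,\Theta_e\Big),
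\label{limit}
\end{equation}
with the upper sign for the sides where $w_e\to0$ and the lower sign where $w_e\to\infty$.
For suitable slopes these limits are computed by the refined topological vertex \cite{NO,Arb}.
Equation~\eqref{limit} gives the jump between any two chambers of slopes.
It also confirms, for these limits, the prescription of refs.~\cite{BMPTY,HKN}:
after the factors of the parallel legs are removed, the answer is $Z_X^\fin$ for every slope.
Conversely, one limit determines $Z_X^\fin$, and hence by \eqref{main} the fully equivariant index.

\section{Examples}
\label{s:ex}

\subsection{Local \texorpdfstring{$\mathbb F_2$}{F2}}

The charge matrix is
\[
Q=\begin{pmatrix}1&1&-2&0&0\\0&0&1&1&-2\end{pmatrix},
\]
and the lattice points are $(-1,1)$, $(1,1)$, $(0,1)$, $(0,-1)$, $(0,0)$.
Only the top side is long. It has $k_e=2$ and $\e_e=2\e_4+\e_5$.
Its root is the class $C$ of the $(-2)$-curve, given by the first row of $Q$. Thus
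\[
Z_X=Z_X^\fin\,\PE\big(\sM\,\rho(w_e)\,z^{C}\big).
\]
This upgrades a computation in one slope, such as that of ref.~\cite{Zhao}, to the full torus.
The allowed shifts are the multiples of the compact divisor $D_5$.
Since $n^{\mathrm{CY}}_{0,C}=-1$, the only invariant that depends on $\e$ is
\[
n_{0,C}(\e)=\frac{\e_1+\e_2+\e_3-\e_4}{2\e_4+\e_5}.
\]
It equals $-1/2$ when only $\e_4$ is non-zero.
So the ambiguity noticed in ref.~\cite{CPZ} is confined to this one invariant, in all degrees and genera.

\subsection{\texorpdfstring{$T_k$}{Tk} geometries}

Let $\Delta$ be the triangle with vertices $(0,0)$, $(k,0)$, $(0,k)$, so that $X$ resolves $\BC^3/\BZ_k^2$.
The three sides have length $k$, and $w_1w_2w_3=\kappa^k$.
There are $(k-1)(k-2)/2$ compact divisors, and they generate all allowed shifts.
For any regular unimodular triangulation, the plethystic logarithm of $Z_X$ is rigid in every class except the $3k(k-1)/2$ roots.

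For $k=2$, the symmetric triangulation is the closed vertex, with three $(-1,-1)$-curves $C_1,C_2,C_3$.
The roots are the classes $C_i+C_j$ with $i\ne j$, and
\[
Z_X=Z_X^\fin\,\PE\Big(\sM\big(\rho(w_1)z^{C_2+C_3}+\rho(w_2)z^{C_1+C_3}+\rho(w_3)z^{C_1+C_2}\big)\Big).
\]
A closed formula for this index is conjectured in ref.~\cite{HS}.
Our result reduces the stable pairs side of that conjecture to the computation of one slope limit, which we do not carry out here.

\section{Conclusions}

The shift equation of NPZ holds for the whole Gromov--Witten potential and across walls,
and compact support is necessary for it as well as sufficient.
For Calabi--Yau threefolds the non-constant part of the theory can be treated exactly.
Its dependence on the equivariant parameters, other than $\kappa$, comes from the curves in the $A_{k-1}$ surfaces at infinity.
Dividing by their contribution leaves a canonical rigid series.

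This does not remove the choices that NPZ found in the classical cubic term, which is not part of $Z_X$.
We also do not give a closed form for $Z_X^\fin$.

\subsection{Future directions}

Our proof uses smoothness and the convexity of $\Delta$.
We expect an analog of \eqref{main} for crepant resolutions of non-toric cones, with ADE root systems in place of the $R_e$.
It would also be interesting to use the capped threefold in higher-rank Donaldson--Thomas theory,
and in the Gromov--Witten theory of $X\times\BC^2$.

\appendix

\section{The index of \texorpdfstring{$A_{k-1}\times\BC$}{A(k-1) x C}}

We prove \eqref{Ak}.
Factorization and rigidity reduce it to one unknown series, as in refs.~\cite{Ok,Thimm}.
We find that series by expanding to first order in the weight of the symplectic form,
in the spirit of ref.~\cite{MO}.

Let $S=A_{k-1}$, and let $u$ be the coordinate on $\BC$, of weight $w^{-1}$.
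The weight of $K_S^{-1}$ is $y=\kappa/w$.
The torus $\sA=\{y=w=1\}$ acts on $S$ with tangent weights $s^{\pm1}$ at each fixed point.
We extend $s$ to $\sT$ as a tangent weight at one of these points, so that $(\kappa^{1/2},w,s)$ are coordinates on $\tilde\sT$.
A bar denotes the dual.

On $S$ and on $S\times\BC$ we have $H^1(\co)=0$, and $H^2$ of any coherent sheaf vanishes,
because the fibers of $\pi$ have dimension at most one.
Hence every stable pair has $H^1(F)=0$, and $V=H^0(F)$ has dimension $n$.
We view $F$ as a sheaf on $S$ with an endomorphism $u$.
The standard two-term resolution of $F$ and Serre duality give
\begin{equation}
T^\vir=V-\kappa\bar V-(1-w)\,\chi_S(F,F),\qquad
\chi_S(F,F)=y\,\overline{\chi_S(F,F)} .
\label{tvir}
\end{equation}

\subsection{Fixed points}

At most two compact toric curves meet at a point, so the $\sT$-fixed pairs are isolated and reduced \cite{PT2}.
A fixed pair decomposes as $F=\bigoplus_{i\ge0}w^{-i}F_i$.
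Each $F_i$, with $u^i$ times the section, is a fixed stable pair on $S$ or is zero,
and $u:F_i\to F_{i+1}$ is generically surjective.
If $F_i\ne0$ has class $\beta_i$, then $\chi(F_i)\ge-\beta_i^2/2\ge1$.
The intersection form is negative definite, so only finitely many $\beta$ occur for each $n$.

For compactly supported classes $G,G'\in K_\sA(S)$, let $(G,G')$ be the constant term in $s$ of $\chi_S(G,G')$.
At a fixed point $p$ the class $G$ has rank zero, so $G|_p=(1-s)g_p$ with $g_p$ a Laurent polynomial.
By localization,
\[
\chi_S(G,G')=\sum_p\bar g_p\,g'_p,\qquad\chi(G)=\sum_p\frac{g_p}{1-s^{-1}}.
\]
So the pairing is symmetric, and $\|G\|^2=(G,G)$ is the sum of the squares of the coefficients of the $g_p$.
It is even: $\chi(G)$ has no pole at $s=1$, so these coefficients add up to zero.
If $\|G\|=0$, then $\chi(G\otimes L)=0$ for all line bundles $L$.

For a fixed stable pair $E$ on $S$ we have
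\begin{equation}
\|E\|^2=2\dim H^0(E)^\sA .
\label{norm}
\end{equation}
To see this, recall that the dual of the complex $[\co_S\to E]$ is $I_W(C)$,
where $C$ is the support of $E$ and $W\subset C$ is a finite subscheme \cite[Appendix~B]{PT3}. Therefore
\[
\chi(E)+\chi_S(E,\co)-\chi_S(E,E)=\chi_S(\co,\co)-\chi_S(I_W,I_W).
\]
The right side is the tangent space to the Hilbert scheme of $S$ at $W$.
Its $\sA$-weights are $s^{\pm h}$, where the $h$ are hook lengths, so its constant term is zero.
On $\sA$ we have $\chi_S(E,\co)=\overline{\chi(E)}$, and \eqref{norm} follows.

Now consider the divisor $y=1$.
The contribution of $F$ is $\prod[a]/\prod[a']$, where $a$ runs over the obstruction weights and $a'$ over the tangent weights.
A factor vanishes on $y=1$ exactly when its weight is a power of $y$, and for a non-zero power the zero is simple.
So the contribution vanishes to order at least $\mu(F)$,
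defined as minus the rank of the part of $T^\vir$ fixed by $\{y=1\}=\sA\times\BC^\times_w$.
On this torus $\kappa\bar V$ has only positive powers of $w$. By \eqref{tvir} and \eqref{norm},
\begin{equation}
\mu(F)=-\dim H^0(F_0)^\sA+\sum_{i\ge0}(F_i,F_i)-\sum_{i\ge0}(F_i,F_{i+1})
=\frac12\sum_{i\ge0}\|F_i-F_{i+1}\|^2 .
\label{mu}
\end{equation}
Each $\frac12\|F_i-F_{i+1}\|^2$ is a non-negative integer, and it is positive for the last non-zero $F_i$.
Thus $\mu(F)\ge1$ for $F\neq0$, and
\begin{equation}
Z_{S\times\BC}\big|_{y=1}=1 .
\label{one}
\end{equation}

If $\|F_i-F_{i+1}\|=0$, the two sheaves have the same curve class and Euler characteristic.
The generically surjective map $u$ between them is then injective by purity, hence an isomorphism.
So $\mu(F)=1$ exactly when
\begin{equation}
F=E\otimes\BC[u]/(u^j),\qquad j\geq1,\qquad\dim H^0(E)^\sA=1 .
\label{muone}
\end{equation}

Let us list these $E$.
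The surface $S$ has an $\sA$-invariant function $\zeta$, of weight $y^{-1}$,
which at each fixed point is the product of the two toric coordinates $\xi_1,\xi_2$.
The space $H^0(\co_C)^\sA\subset H^0(E)^\sA$ is one-dimensional, so $C$ is connected and $\zeta|_C=0$.
Thus $C$ is a reduced chain, and its class is a root $\alpha$.
At a node of $C$, the cokernel $E/\co_C$ is a submodule of
\[
\big(\BC[\xi_1^{\pm1}]\oplus\BC[\xi_2^{\pm1}]\big)/\co_C .
\]
The socle of this module is spanned by the $\sA$-invariant element $(1,0)$.
As $H^1(\co_C)=0$, a non-zero cokernel at a node would give a second invariant section.
The only other fixed points of $C$ are its two ends $p_\pm$, where the tangent weights are $s^{\pm1}$. Hence
\begin{equation}
E=\co_C(ap_++bp_-),\qquad
H^0(E)\big|_\sA=1+\sum_{i=1}^as^i+\sum_{i=1}^bs^{-i},\qquad a,b\ge0 .
\label{E}
\end{equation}
All of these satisfy \eqref{muone}.

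\subsection{Poles}

We use Okounkov's factorization lemma \cite[section~5.3]{Ok}; see ref.~\cite{Thimm} for a detailed proof.
Let $\mathcal E_n$ be $\BZ/2$-graded equivariant coherent sheaves on $\Sym^n\BC$.
Suppose that, over the locus of disjoint divisors, there are equivariant isomorphisms
from $\mathcal E_{n_1}\boxtimes\mathcal E_{n_2}$ to the pull-back of $\mathcal E_{n_1+n_2}$,
which are associative and graded commutative.
Then there are equivariant K-theory classes $\mathcal G_n$ on $\BC$ with
\begin{equation}
1+\sum_{n\ge1}q^n\chi(\mathcal E_n)=\PE\Big(\sum_{n\ge1}q^n\chi(\BC,\mathcal G_n)\Big).
\label{fact}
\end{equation}

Put $P_n=\bigsqcup_\beta P_n(S\times\BC,\beta)$.
The characteristic polynomial of $u$ on the bundle $V$ defines a map $P_n\to\Sym^n\BC$.
Its roots are the values of $u$ on the support of $F$.
If they stay bounded, the support stays in a compact subset of $S\times\BC$, so the map is proper on each $P_n(S\times\BC,\beta)$.
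A non-empty $P_n(S\times\BC,\beta)$ then has a fixed point, so the union over $\beta$ is finite.

We check that $(-1)^nz^\beta\,\co^\vir\otimes K_\vir^{1/2}$ factorizes,
treating $z^\beta$ as a character of an auxiliary torus that acts trivially on $P_n$.

\emph{The sheaf $\co^\vir$.}
It is the sum of the homotopy sheaves of the structure sheaf of the derived moduli space
of complexes $I=[\co\to F]$ with trivial determinant \cite{STV}.
For disjoint supports, the complex of the union is $I_1\otimes^LI_2$.
The traceless part of $R\mathcal Hom(I,I)$ is supported on the support of $F$,
so the tangent complexes add and this map of derived spaces is \'etale.
Over the locus of disjoint divisors it is bijective onto the pull-back of $P_{n_1+n_2}$, hence an isomorphism.
The tensor product is associative and commutative, so the same holds for the induced isomorphisms of $\co^\vir$.

\emph{The square root.}
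The class $\chi_S(F,F)$ has rank $-\beta^2$, so by \eqref{tvir} we can take
\[
K_\vir^{1/2}=\kappa^{n/2}\,w^{\beta^2/2}\,(\det V)^{-1}.
\]
The bundle $V$ is additive, so $\det V$ factorizes when it is given the parity of $n$.
This accounts for the sign $(-1)^n$.
To factorize $w^{\beta^2/2}$ we need an invertible function of weight $w^{\beta_1\cdot\beta_2}$
on the locus of disjoint supports, which is symmetric and multiplicative in each argument. Take
\[
\varepsilon(\beta_1,\beta_2)\,\det\big(u_1-u_2\mid R\mathrm{Hom}_S(F^{(1)},F^{(2)})\big).
\]
Here $\varepsilon$ is the bimultiplicative sign that equals $-1$ on an ordered pair $(C_i,C_{i+1})$ of consecutive exceptional curves,
and $1$ on all other pairs of irreducible exceptional curves.
The determinant is invertible because $u_1$ and $u_2$ have disjoint spectra.
It is multiplicative in direct sums and has the required weight.
By Serre duality it changes by $(-1)^{\beta_1\cdot\beta_2}$ when the two pairs are exchanged, and $\varepsilon$ cancels this sign.

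By flat base change and the K\"unneth formula, the direct images on $\Sym^n\BC$ satisfy the hypothesis of \eqref{fact}.
So each coefficient of the plethystic logarithm of $Z_{S\times\BC}$ has the form $f/(1-w^{-1})$,
with $f$ a Laurent polynomial on $\tilde\sT$.

By \eqref{rho}, every fixed point contribution has a finite limit along a generic one-parameter subgroup of $\ker\kappa$.
The same then holds for $f/(1-w^{-1})$.
Hence the Newton polygon of $f$ in the variables $(s,w)$ lies in that of $1-w^{-1}$,
which means $f=f_0(\kappa)+f_1(\kappa)w^{-1}$.
By \eqref{one}, $f$ vanishes at $w=\kappa$. Therefore
\begin{equation}
Z_{S\times\BC}=\PE\big(\rho(w)\,\Gamma\big)
\label{Gamma}
\end{equation}
for a series $\Gamma$ in $q$ and $z$ whose coefficients depend only on $\kappa$.

\subsection{The first order}

Keep $\kappa$ and $s$ fixed, and expand $Z_{S\times\BC}=1+[y]\,Z_1+O([y]^2)$ around $y=1$.
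From \eqref{Gamma},
\begin{equation}
Z_1=\sum_{j\ge1}\Psi_j\big(\Gamma/[\kappa]\big).
\label{Z1}
\end{equation}
In particular $Z_1$ does not depend on $s$.

Only the fixed points \eqref{muone} contribute to $Z_1$.
Let $E$ be as in \eqref{E}, and put $\Lambda=\sum_{i=0}^{j-1}w^{-i}$.
Since $E$ is a line bundle on a chain of rational curves, $\chi_S(E,E)=1+y$.
Use $(1-w)\Lambda\bar\Lambda=\Lambda-w\bar\Lambda$ in \eqref{tvir}. This gives
\[
T^\vir=\Lambda(U-y)-\kappa\,\overline{\Lambda(U-y)},\qquad U=H^0(E)-1 .
\]
The contribution of $F$ is therefore
\[
(-q)^{j(a+b+1)}z^{j\alpha}\;
\prod_{i=0}^{j-1}\frac{[yw^{-i}]}{[w^{i+1}]}\;
\prod_{i=0}^{j-1}\prod_{c\in U}\rho(cw^{-i}).
\]
The first product is $(-1)^{j-1}[y]/[\kappa^j]+O([y]^2)$.
In the second we may set $y=1$ and then let $s\to0$.
By \eqref{rho} and \eqref{E}, it becomes $(-1)^{j(a+b)}\kappa^{j(a-b)/2}$.
The signs multiply to $-1$, and we get
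\[
Z_1=-\sum_{j\ge1}\sum_\alpha\sum_{a,b\ge0}\frac{q^{j(a+b+1)}\kappa^{j(a-b)/2}z^{j\alpha}}{[\kappa^j]}
=\sum_{j\ge1}\Psi_j\big(\sM\,\Theta/[\kappa]\big).
\]
Comparing with \eqref{Z1}, order by order in $q$, gives $\Gamma=\sM\,\Theta$. This proves \eqref{Ak}.

\end{document}
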